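\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Oscillating coefficients and positive eigenvalues]
{The critical rate in Kato's theorem for elliptic operators with oscillating coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant in the exponent, how fast a matrix field $A$ must approach the
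identity at infinity in order that $-\dv A\nabla$ have no positive eigenvalue in
$\rL^2(\R^d)$, $d\geq3$. If $|\nabla A(x)|\leq\omega(|x|)$, the critical rate is
$\exp(-\kappa\int_1^{|x|}\omega)$. There is no positive eigenvalue if $\kappa$ is large, and
there are smooth examples with any prescribed positive eigenvalue if $\kappa$ is small. In
particular, for Lipschitz coefficients, superexponential convergence excludes positive
eigenvalues and no exponential rate does. The usual smallness condition on $|x||\nabla A|$ can
be dropped if $A-I$ decays faster than every power, but not if it decays like a fixed power. We
also treat Laplace--Beltrami operators.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}\label{s:intro}

This paper deals with eigenvalues embedded in the continuous spectrum of second order elliptic
operators that approach the Laplacian at infinity. Excluding them is a basic step in scattering
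theory. For a perturbation of order zero, Kato's theorem does so under a condition on the size
of the perturbation alone. For a perturbation of the principal part, the known theorems also
require the derivatives of the coefficients to be small at infinity, which forbids rapid
oscillations. We find out when a fast convergence of the coefficients makes up for such
oscillations.

We first fix the setting. Throughout, $d\geq3$. For a matrix $A$, $|A|$ is the operator norm.
For a matrix field, $|\nabla A|=\sup_{|e|=1}|e\cdot\nabla A|$. We write $\|\cdot\|$ for
$\rL^2$ norms, $\|\cdot\|_E$ for the $\rL^2$ norm on a set $E$, and $\rH^k$ for the Sobolev
spaces. A property holds \emph{near infinity} if it holds outside some bounded set. We study
\[
H\ =\ -\dv A\nabla\,+\,V
\]
under the following
\begin{assumption}\label{a:coeff}
$A$ is a locally Lipschitz field of real, symmetric, positive definite matrices on $\R^d$, and
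$V$ is real, measurable and bounded. As $|x|\to\infty$, $A(x)\to I$ and $|x|V(x)\to0$.
\end{assumption}
The operator $H$ is self-adjoint in $\rL^2(\R^d)$, with form domain $\rH^1(\R^d)$. If $A=I$, it
has no positive eigenvalue by Kato's theorem \cite{k}, and the example of von Neumann and Wigner
\cite{nw} shows that $V=O(|x|^{-1})$ would not suffice. For variable $A$, a special case of the
results of Koch and Tataru reads as follows.

\begin{theorem}\label{th:kt}\cite{kt}.
There is $\delta_0>0$ with the following property. If Assumption~\ref{a:coeff} holds, $A$ is
$C^2$, $|x|^2\nabla^2A$ is bounded and $|x||\nabla A|\leq\delta_0$ near infinity, then $H$ has
no positive eigenvalue.
\end{theorem}

\begin{rem}
In \cite{kt}, the bound on $\nabla^2A$ serves to handle unbounded potentials. The essential
hypothesis is the smallness of $|x||\nabla A|$, which keeps the commutator of $H$ with the
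generator of dilations positive at infinity.
\end{rem}

We shall allow much larger gradients, measured by the following functions.

\begin{definition}
Let $0<\eta\leq1/2$. A positive $C^1$ function $\omega$ on $[1,\infty)$ is
\emph{$\eta$-admissible} if $|(1/\omega)'|\leq\eta$ near infinity. We then set
$\Omega(r)=\int_1^r\omega$.
\end{definition}

\begin{rem}
The function $Kr^{-\beta}$ is $\eta$-admissible for all $K>0$ if $\beta<1$, and for
$K\geq1/\eta$ if $\beta=1$. In general, $1/\omega(r)\leq\eta r+C$ and
$|(\log\omega)'|\leq\eta\omega$ near infinity. Hence, for large $r$,
\begin{equation}\label{eq:omega}
r\omega(r)\ \geq\ 1\qquad\text{and}\qquad
\max\bigl(r,\ \omega(r),\ 1/\omega(r)\bigr)\ \leq\ Ce^{\eta\Omega(r)}\,.
\end{equation}
\end{rem}

Our first main result excludes positive eigenvalues.

\begin{theorem}\label{th:absence}
There is $\kappa_+>0$, depending only on $d$, with the following property. Let $\omega$ be
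$\frac12$-admissible. If Assumption~\ref{a:coeff} holds and, near infinity,
\[
|\nabla A(x)|\ \leq\ \omega(|x|)\qquad\text{and}\qquad|A(x)-I|\ \leq\ e^{-\kappa_+\Omega(|x|)}\,,
\]
then $H$ has no positive eigenvalue.
\end{theorem}

Our second main result says that only the constant $\kappa_+$ can be improved.

\begin{theorem}\label{th:example}
There are $\eta_0,\kappa_->0$, depending only on $d$, with the following property. Let $\omega$
be $\eta_0$-admissible and let $\lambda>0$. There exist a smooth field $A\leq2I$ as in
Assumption~\ref{a:coeff} and a smooth, real, nonzero $u\in\rH^1(\R^d)$ such that
$-\dv A\nabla u=\lambda u$ and, near infinity,
\[
|\nabla A(x)|\leq\omega(|x|)\,,\qquad|A(x)-I|\leq e^{-\kappa_-\Omega(|x|)}\,,\qquad
|u(x)|\leq\exp\bigl(-e^{\kappa_-\Omega(|x|)}\bigr)\,.
\]
\end{theorem}

For power bounds on the gradient, the constants disappear from the statement.

\begin{corollary}\label{c:power}
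Let $\beta\leq1$. Set $e_\beta(x)=\exp(-|x|^{1-\beta})$ if $\beta<1$, and $e_1(x)=|x|^{-1}$.
Consider the operators satisfying Assumption~\ref{a:coeff} and $\nabla A=O(|x|^{-\beta})$.
\begin{itemize}
\item[(1)] If $A-I=O(e_\beta^N)$ for every $N$, then $H$ has no positive eigenvalue.
\item[(2)] For every $N$ and every $\lambda>0$, there is such an operator, with $A$ smooth,
$V=0$ and $A-I=O(e_\beta^N)$, for which $\lambda$ is an eigenvalue.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorems~\ref{th:absence} and~\ref{th:example} to $\omega(r)=Kr^{-\beta}$ with $K$ large.
\end{proof}

\begin{rem}
The case $\beta=1$ shows that Theorem~\ref{th:kt} is false for large $\delta_0$, even if one
adds a short range condition of arbitrary fixed order. Taking $\omega(r)=r^{-1}\log\log r$ near
infinity, we get an embedded eigenvalue with $|x||\nabla A|\leq\log\log|x|$ and with $A-I$
decaying faster than every power. The case $\beta=0$ is that of globally Lipschitz coefficients.
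\end{rem}

\begin{rem}
The decay of $u$ in Theorem~\ref{th:example} is also optimal up to the value of $\kappa_-$ (see
Proposition~\ref{p:lower}). For constant $\omega$, it is doubly exponential in all directions.
\end{rem}

The subject goes back to Rellich \cite{r} and Kato \cite{k}. Variable principal parts were
treated by Roze \cite{ro}, Ikebe and Uchiyama \cite{iu}, H\"ormander \cite[Section 17.2]{h},
Donnelly \cite{do}, and Koch and Tataru \cite{kt}, always with a decay condition on the
derivatives of the coefficients. Ito and Skibsted \cite{is} use instead a convexity condition,
which is again a restriction on these derivatives. For nonsmooth short range coefficients, Pauly
\cite{pa} proves that eigenfunctions decay rapidly and that nonzero eigenvalues do not
accumulate, but this does not exclude them.

In the other direction, Pli\v{s} \cite{pl} and Miller \cite{mi} showed that unique continuation
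fails for H\"older coefficients, and Filonov \cite{f} obtained a compactly supported
eigenfunction in that class. This cannot happen for locally Lipschitz coefficients \cite{aks}.
The work closest to Theorem~\ref{th:example} is that of Krymskii, Logunov and Pagano
\cite{klp}, who construct a doubly exponentially decaying eigenfunction for uniformly $C^1$
coefficients on the cylinder $\mathbb{T}^2\times\R$. Davey and Jeznach \cite{dj} study, also on
cylinders, how the fastest possible decay depends on the decay of $\nabla A$. Here we work in
$\R^d$, and the question is how fast $A$ can converge to $I$.

Both theorems have geometric versions. We identify a Riemannian metric $g$ on $\R^d$ with its
matrix and denote its Laplace--Beltrami operator by $\Delta_g$.

\begin{theorem}\label{th:metric}
There are $\eta_1,\kappa_+',\kappa_-'>0$, depending only on $d$, such that the following holds
for every $\eta_1$-admissible $\omega$.
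\begin{itemize}
\item[(1)] If $g$ is locally Lipschitz, and $|\nabla g|\leq\omega(|x|)$ and
$|g-I|\leq e^{-\kappa_+'\Omega(|x|)}$ near infinity, then $-\Delta_g$ has no positive eigenvalue.
\item[(2)] If $\lambda>\limsup_{r\to\infty}\omega(r)^2$, there is a smooth $g$, with
$|\nabla g|\leq\omega(|x|)$ and $|g-I|\leq e^{-\kappa_-'\Omega(|x|)}$ near infinity, such that
$\lambda$ is an eigenvalue of $-\Delta_g$.
\end{itemize}
\end{theorem}

Let us describe the proofs. For Theorem~\ref{th:absence}, we apply a weighted commutator
estimate only to the part of an eigenfunction with frequencies of order at most $m$. No
derivative of $A$ then appears, and we find that the eigenfunction decays at rate $m$ wherever
$|A-I|\ll(m|x|)^{-1/2}$. On the other hand, the bound on $\nabla A$ limits the rate of decay to
about $e^{C\Omega}$. The two facts are incompatible if $\kappa_+$ is large.

For Theorem~\ref{th:example}, we pass infinitely often from a solution to a faster decaying one.
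This scheme, and the absorption of cut-off errors in the coefficients, come from
\cite{pl,mi,f,klp}; see also Meshkov \cite{me}. On a torus, one uses two waves that depend on
different variables, and one changes their decay rates separately. We have no such pair on a
sphere, and our substitute is the main new ingredient. A perturbation along a rotation field
damps a portion of each space of spherical harmonics. While this portion is very small, we modify
it at negligible cost, and we then undo the damping. A bounded number of rotation fields is
enough to replace one harmonic by another. Meanwhile a third harmonic, chosen at random, prevents
the gradient of the solution from vanishing where the modifications take place.

Some questions remain. We do not know the best constants $\kappa_\pm$, nor whether the
restriction on $\lambda$ in Theorem~\ref{th:metric} is needed. It is void if $\omega$ tends to
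zero. Our construction uses $d\geq3$ in Lemma~\ref{l:jets}.

In Section~\ref{s:upper}, we bound possible eigenfunctions from above. In
Section~\ref{s:lower}, we bound them from below and prove Theorem~\ref{th:absence}.
Sections~\ref{s:harmonics} and~\ref{s:layers}, which are independent of the previous two,
prepare the proof of Theorem~\ref{th:example}, given in Section~\ref{s:construction}.
Theorem~\ref{th:metric} is proved in Section~\ref{s:metric}. Two standard arguments are placed
in Appendices~\ref{app:balls} and~\ref{app:riccati}.

\section{Upper bounds on possible eigenfunctions.}\label{s:upper}

In this section, we use the size of $A-I$ and no information on $\nabla A$. We fix $\lambda>0$
and write $r=|x|$. The constants $C$ depend only on $d$.

\begin{proposition}\label{p:upper}
There are $\epsilon_0=\epsilon_0(d)>0$ and $m_0=m_0(d,\lambda)\geq1$ with the following
property. Suppose that Assumption~\ref{a:coeff} holds, that $r|A-I|\to0$, and that
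$Hu=\lambda u$. Let $m\geq m_0$ and $r_*\geq2$ be such that
\begin{equation}\label{eq:small}
|V|+m|A-I|\ \leq\ \epsilon_0(m/r)^{1/2}\qquad\text{for }r\geq r_*\,.
\end{equation}
Then $\|e^{m(r-r_*)}u\|_{\{r>r_*\}}\leq C(mr_*)^{1/2}\|u\|_{\rH^1}$.
\end{proposition}

As in \cite{fh,kt}, we approximate $e^{mr}$ by weights that level off at infinity. Fix
$\chi_0\in C_c^\infty([0,\infty);[0,1])$ with $\chi_0=1$ on $[0,1]$. For $m,\Lambda,R\geq1$, set
\begin{gather*}
\mu(r)=m(1+r/R)^{-1/2}\chi_0\bigl(r/(\Lambda R)\bigr)\,,\qquad\varphi(r)=\int_0^r\mu\,,\\
q(r)=\bigl(\lambda/2+m^2(1+r/R)^{-2}\bigr)^{1/2}\,,\qquad\sigma(r)=r(1+4r\mu(r))^{-1/2}\,.
\end{gather*}
The function $\varphi$ is bounded. The next lemma rests on an energy of the type used in
\cite{k,da}.

\begin{lemma}\label{l:carleman}
Given $m\geq1$, one can fix $\Lambda$ so that, for all large $R$,
\[
\|qe^\varphi v\|\ \leq\ \|\sigma e^\varphi(\Delta+\lambda)v\|
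\]
whenever $v\in\rH^2(\R^d)$ is smooth, vanishes near $0$, and $r(\Delta+\lambda)v\in\rL^2$.
\end{lemma}
\begin{proof}
View $w=r^{(d-1)/2}e^\varphi v$ and $f=r^{(d-1)/2}e^\varphi(\Delta+\lambda)v$ as functions of $r$
with values in $\rL^2(\Sp)$, where $\Sp$ is the unit sphere. With
$\mathcal{L}=-\Delta_\Sp+(d-1)(d-3)/4\geq0$,
\[
f\ =\ w''-2\mu w'+(\lambda+\mu^2-\mu')w-r^{-2}\mathcal{L}w\,.
\]
Let $\mathcal{E}=r\|w'\|^2+r(\lambda+\mu^2-\mu')\|w\|^2-r^{-1}\langle\mathcal{L}w,w\rangle$ and
$p=\lambda+(r\mu^2)'-(r\mu')'$. Then
\[
\mathcal{E}'=(1+4r\mu)\|w'\|^2+p\|w\|^2+r^{-2}\langle\mathcal{L}w,w\rangle
+2r\operatorname{Re}\langle f,w'\rangle\ \geq\ p\|w\|^2-\sigma^2\|f\|^2\,.
\]
The function $\mathcal{E}$ vanishes near $0$. Since $\mathcal{E}/r$ is integrable, $\mathcal{E}$
tends to $0$ along a sequence of radii going to infinity. It therefore suffices to check that
$p\geq q^2$. We have $(r/(1+r/R))'=(1+r/R)^{-2}$, which is at most $\Lambda^{-2}$ for
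$r\geq\Lambda R$, and $r/(1+r/R)\leq R$. Hence
\[
(r\mu^2)'\ \geq\ m^2(1+r/R)^{-2}-Cm^2/\Lambda\,.
\]
Fix $\Lambda$ with $Cm^2/\Lambda\leq\lambda/4$. Then $\mu$ is a fixed, compactly supported,
smooth function of $r/R$, so that $|(r\mu')'|\leq\lambda/4$ for large $R$.
\end{proof}

We now allow two derivatives on the right hand side. Such shifts in the Sobolev scale are
familiar for Carleman estimates (see \cite{ip}, for instance).

\begin{lemma}\label{l:shift}
Let $m\geq m_0(d,\lambda)$ and let $\Lambda,R$ be as in Lemma~\ref{l:carleman}. Suppose that
$(\Delta+\lambda)W=\sum_{|\alpha|\leq2}\partial^\alpha F_\alpha$, where $W$ and the $rF_\alpha$
are in $\rL^2(\R^d)$ and vanish for $r<2$. Then
\[
\|qe^\varphi W\|\ \leq\ C\sum_{|\alpha|\leq2}m^{|\alpha|}\|\sigma e^\varphi F_\alpha\|\,.
\]
\end{lemma}
\begin{proof}
Take a smooth radial $\psi$ with support in the unit ball and integral $1$. Let $E_0$ be the
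Newtonian fundamental solution of $\Delta$ and $E=E_0-E_0*\psi$. By the mean value property, $E$
is supported in the closed unit ball. Moreover $\hat E=(\hat\psi-1)|\xi|^{-2}$, so that
$(1+|\xi|^2)\hat E$ is bounded. Set $\psi_m=m^d\psi(m\,\cdot)$ and $E_m=m^{d-2}E(m\,\cdot)$. For
$|\alpha|\leq2$, the convolutions with $\partial^\alpha\psi_m$ and $\partial^\alpha E_m$ have
norms at most $Cm^{|\alpha|}$ and $Cm^{|\alpha|-2}$ on $\rL^2$.

On functions that vanish for $r<2$, the same bounds hold with either of the weights $qe^\varphi$
and $\sigma e^\varphi$. Indeed, $\mu+r|\mu'|\leq Cm$, so the logarithmic derivatives of these
weights are at most $Cm$ in absolute value for $r\geq1$. If we cut a function into pieces
supported in cubes of side $1/m$, the images of the pieces have bounded overlap, and the weights
are comparable to constants on each of them.

Let $v=\psi_m*W$. It vanishes for $r<1$, and
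\[
(\Delta+\lambda)v=\sum_\alpha\partial^\alpha\psi_m*F_\alpha\,,\qquad
W=v+\sum_\alpha\partial^\alpha E_m*F_\alpha-\lambda E_m*W\,.
\]
Applying Lemma~\ref{l:carleman} to $v$, we obtain
\[
\|qe^\varphi W\|\ \leq\ C\sum_\alpha m^{|\alpha|}\|(\sigma+m^{-2}q)e^\varphi F_\alpha\|
+C\lambda m^{-2}\|qe^\varphi W\|\,.
\]
For large $m$, the last term is absorbed by the left hand side and $q\leq2m$. As
$\sigma^2\geq1/(5m)$ for $r\geq1$, we have $m^{-2}q\leq C\sigma$ there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Let $W=(u,\nabla u)$. The equation $(\Delta+\lambda)u=Vu-\dv((A-I)\nabla u)$ and its gradient
give $(\Delta+\lambda)W=\sum_{|\alpha|\leq2}\partial^\alpha F_\alpha$ with
\[
\sum_\alpha m^{|\alpha|}|F_\alpha|\leq\gamma|W|\,,\qquad\gamma=Cm\bigl(|V|+m|A-I|\bigr)\,.
\]
Take $\epsilon_0\leq1$. Let $\chi$ be a cut-off equal to $0$ for $r\leq r_*$ and to $1$ for
$r\geq r_*+1/m$, with $|\partial^\alpha\chi|\leq Cm^{|\alpha|}$. By the Leibniz rule,
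$(\Delta+\lambda)(\chi W)=\sum\partial^\alpha(\chi F_\alpha+G_\alpha)$, where the $G_\alpha$ are
supported in $\Sigma=\{r_*\leq r\leq r_*+1/m\}$ and $\sum m^{|\alpha|}|G_\alpha|\leq Cm^2|W|$.
Lemma~\ref{l:shift}, applied to each component, yields
\[
\|qe^\varphi\chi W\|\ \leq\ C\|\sigma\gamma e^\varphi\chi W\|+Cm^2\|\sigma e^\varphi W\|_\Sigma\,.
\]
For $r_*\leq r\leq R$, we have $q\geq m/2$ and $\sigma\leq(r/m)^{1/2}$, so that
$\sigma\gamma\leq C\epsilon_0q$ by \eqref{eq:small}. For $r\geq R$, we have
$\sigma\gamma\leq r\gamma$ and $q^2\geq\lambda/2$. Since $r\gamma\to0$, the same bound holds
there if $R$ is large. For small $\epsilon_0$ we may thus absorb the first term, the left hand
side being finite. As $\varphi\leq mr$,
\[
\|qe^\varphi\chi W\|\ \leq\ Cm^{3/2}r_*^{1/2}e^{mr_*}\|W\|\,.
\]
When $R\to\infty$, $\varphi\to mr$ and $q^2\to\lambda/2+m^2$ pointwise. Fatou's lemma gives the
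result, the contribution of $\Sigma$ being trivially bounded.
\end{proof}

\section{Lower bounds and absence of positive eigenvalues.}\label{s:lower}

We now use the bound on $\nabla A$. Our tool is the classical three balls inequality, in the
following form. We write $B_\rho=B(0,\rho)$.

\begin{lemma}\label{l:balls}
There are $\delta\in(0,1/8)$ and $C_2\geq4$, depending only on $d$, with the following property.
Suppose that $\frac12I\leq A\leq2I$ and $|\nabla A|\leq1$ on $B_1$. Let $u\in\rH^1(B_1)$ satisfy
$\|u\|_{B_1}\leq1$ and $|\dv A\nabla u|\leq N|u|$, with $N\geq1$. Then
\[
-\log\|u\|_{B_\delta}\ \leq\ C_2\bigl(N-\log\|u\|_{B_{2\delta}}\bigr)\,.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:balls}.
\end{proof}

\begin{proposition}\label{p:lower}
Let $\kappa_0=8\delta^{-1}\log C_2$. Suppose that Assumption~\ref{a:coeff} holds, that $\omega$
is $\frac12$-admissible and that $|\nabla A|\leq\omega(|x|)$ near infinity. Let $Hu=\lambda u$
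and $\|u\|=1$. There are a constant $C$ and points $x_k$, with $r_k=|x_k|\to\infty$, such that
\[
\|u\|_{B(x_k,\rho_k/2)}\ \geq\ \exp\bigl(-Ce^{\kappa_0\Omega(r_k)}\bigr)\,,\qquad
\text{where }\rho_k=\frac1{2\omega(r_k)}\,.
\]
\end{proposition}
\begin{proof}
Take the $x_k$ on a ray from the origin, with $r_0$ large and $r_{k+1}=r_k+\delta\rho_k/2$.
Admissibility gives $\rho_k\leq r_k/2$, $|\rho_{k+1}-\rho_k|\leq\delta\rho_k/8$, and
\begin{equation}\label{eq:slow}
1/4\ \leq\ \rho_k\,\omega(r)\ \leq\ 1\qquad\text{for }|r-r_k|\leq\rho_k\,.
\end{equation}
In particular, $\Omega(r_k)\geq k\delta/8$, so that $r_k\to\infty$. Also
$B(x_k,\delta\rho_k)\subset B(x_{k+1},2\delta\rho_{k+1})$ and $\rho_k^2\leq2^k\rho_0^2$.

Let $n_k=-\log\|u\|_{B(x_k,\delta\rho_k)}$. By unique continuation for locally Lipschitz
coefficients \cite{aks}, $u$ does not vanish on any ball, so $n_0$ is finite. We rescale
$B(x_{k+1},\rho_{k+1})$ to $B_1$, preserving $\rL^2$ norms. By \eqref{eq:slow},
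Lemma~\ref{l:balls} applies with $N=1+\rho_{k+1}^2\sup|V-\lambda|$. It gives
$n_{k+1}\leq C_2(n_k+C2^k)$. Since $C_2\geq4$, we get
$n_k\leq CC_2^k\leq Ce^{\kappa_0\Omega(r_k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:absence}]
Let $\kappa_+=\kappa_0+1$ and suppose that $Hu=\lambda u$, with $\lambda>0$ and $\|u\|=1$. By
\eqref{eq:omega}, $re^{-\kappa_+\Omega(r)}\to0$. With the notation of
Proposition~\ref{p:lower}, set $r_*=r_k-\rho_k$ and $m=e^{\kappa_+\Omega(r_*)}$. For large $k$
and $r\geq r_*$, we have $m|A-I|\leq m^{1/2}e^{-\kappa_+\Omega(r)/2}$ and $|V|\leq1/r$. Thus
\eqref{eq:small} holds for large $k$, and Proposition~\ref{p:upper} gives
\[
\|u\|_{B(x_k,\rho_k/2)}\ \leq\ C(mr_*)^{1/2}e^{-m\rho_k/2}\,.
\]
By \eqref{eq:slow}, $\Omega(r_*)\geq\Omega(r_k)-1$. By \eqref{eq:omega}, it follows that
$m\rho_k\geq C^{-1}e^{(\kappa_0+1/2)\Omega(r_k)}$, while $\log(mr_*)=O(\Omega(r_k))$. For large
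$k$, this contradicts Proposition~\ref{p:lower}.
\end{proof}

\section{Spherical harmonics.}\label{s:harmonics}

In this section, we prove three facts on spherical harmonics. Let $\Hc_\ell$, $\ell\geq1$, be
the space of real spherical harmonics of degree $\ell$, with the norm of $\rL^2(\Sp)$. Recall
that
\begin{equation}\label{eq:sobolev}
\dim\Hc_\ell\leq C\ell^{d-2}\qquad\text{and}\qquad
\|Y\|_{C^k(\Sp)}\leq C_k\ell^{k+d}\|Y\|\quad\text{for }Y\in\Hc_\ell\,.
\end{equation}
Let $P=d(d-1)/2$ and let $J_1,\dots,J_P$ be the matrices $e_ie_j^T-e_je_i^T$, $i<j$. Set
$X_p=(J_px)\cdot\nabla$ and $Q_p=-X_p^2$. On $\Hc_\ell$, the operator $Q_p$ is symmetric, its
eigenvalues are of the form $n^2$ with $0\leq n\leq\ell$, and $\sum_pQ_p=\ell(\ell+d-2)$. We
denote by $\Pi_p$ its spectral projection for the interval $[\ell^2/(2P),\infty)$.

\begin{lemma}\label{l:cover}
On $\Hc_\ell$, $\sum_p\Pi_p\geq1/2$.
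\end{lemma}
\begin{proof}
Sum the inequalities $Q_p\leq\ell^2\Pi_p+\ell^2/(2P)$ over $p$.
\end{proof}

Next, the value and the gradient at a point can be prescribed by a harmonic on which $Q_p$ is
only of order $\ell$.

\begin{lemma}\label{l:jets}
For all $\ell$ and $p$, all $\theta\in\Sp$, $a\in\R$ and $\xi\perp\theta$, there is
$Y\in\Hc_\ell$ with
\[
Y(\theta)=a\,,\qquad\nabla_\Sp Y(\theta)=\xi\,,\qquad
\|e^{Q_p/(8\ell)}Y\|\leq C(d)\,(|a|+|\xi|)\,.
\]
\end{lemma}
\begin{proof}
Since $d\geq3$, there is a unit vector $\theta'$ orthogonal to $\theta$ and to $J_p\theta$. Let
$\zeta=\theta+i\theta'$ and let $e$ be any unit vector orthogonal to $\theta$ and $\theta'$. The
polynomials
\[
Z_0(x)=(\zeta\cdot x)^\ell\qquad\text{and}\qquad Z_e(x)=(\zeta\cdot x)^{\ell-1}(e\cdot x)
\]
are harmonic. At $\theta$, the values and tangential gradients of $\operatorname{Re}Z_0$,
$\ell^{-1}\operatorname{Im}Z_0$ and $\operatorname{Re}Z_e$ are $(1,0)$, $(0,\theta')$ and
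$(0,e)$. So it suffices to bound $e^{Q_p/(8\ell)}Z$ for $Z=Z_0$ and $Z=Z_e$.

For real $\tau$, $(e^{i\tau X_p}Z)(x)=Z(e^{i\tau J_p}x)$. This replaces $\zeta$ by
$\zeta_\tau=e^{-i\tau J_p}\zeta$ and $e$ by $e^{-i\tau J_p}e$. The Hermitian matrix $iJ_p$ has
eigenvalues $0$ and $\pm1$, and $\bar\zeta\cdot iJ_p\zeta=2\,\theta'\cdot J_p\theta=0$. Hence the
components of $\zeta$ in the eigenspaces for $1$ and $-1$ have equal length, and
$|\zeta_\tau|^2\leq2\cosh(2\tau)\leq2e^{2\tau^2}$. Since $\zeta_\tau\cdot\zeta_\tau=0$, the real
and imaginary parts of $\zeta_\tau$ are orthogonal and of equal length. Thus
$|\zeta_\tau\cdot x|\leq e^{\tau^2}$ on $\Sp$. As
$|e^{-i\tau J_p}e|\leq e^{|\tau|}\leq2e^{\tau^2}$, we get $|e^{i\tau X_p}Z|\leq2e^{\ell\tau^2}$
on $\Sp$. Finally, $Q_p=(iX_p)^2$, so that
\[
|e^{Q_p/(8\ell)}Z|\ =\ \Bigl|\sqrt{2\ell/\pi}\int_\R e^{-2\ell\tau^2}e^{i\tau X_p}Z\,d\tau\Bigr|
\ \leq\ 2\sqrt2\qquad\text{on }\Sp\,.\qedhere
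\]
\end{proof}

The last fact will keep gradients away from zero. It relies on a count: a zero of a vector field
imposes $d$ conditions, and $\Sp$ has dimension $d-1$.

\begin{lemma}\label{l:random}
Let $N_0=2d^2+4d$ and let $L$ be large, depending on $d$. Let $L/2\leq\ell\leq2L$ and
$1\leq z\leq2L$. Let $\Xi:\Sp\to\R^d$ satisfy $\|\Xi\|_{C^1}\leq L^{d+4}$. Let $\Phi$ be an
invertible operator on $\Hc_\ell$ such that $\|\Phi\|\leq2$ and, for some $p$ and all $Y$,
$\|\Phi^{-1}Y\|\leq2\|e^{Q_p/(8\ell)}Y\|$. If $G$ is uniformly distributed in the unit ball of
$\Hc_\ell$, then, with probability at least $1-L^{-3}$,
\[
\bigl|\nabla_\Sp(\Phi G)(\theta)-z(\Phi G)(\theta)\,\theta+\Xi(\theta)\bigr|\ \geq\ L^{-N_0}
\qquad\text{for all }\theta\in\Sp\,.
\]
\end{lemma}
\begin{proof}
Write the vector as $\mathcal{J}_\theta G+\Xi(\theta)$ and let $\epsilon=L^{-N_0}$. By
Lemma~\ref{l:jets}, the image of the unit ball under $\mathcal{J}_\theta:\Hc_\ell\to\R^d$
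contains a ball $B_c$, with $c=c(d)>0$. So the condition
$|\mathcal{J}_\theta G+\Xi(\theta)|\leq2\epsilon$ confines the orthogonal projection of $G$ on
the $d$-dimensional space $(\ker\mathcal{J}_\theta)^\perp$ to a ball of radius $2\epsilon/c$. If
$n=\dim\Hc_\ell$, the density of this projection is at most the ratio of the volumes of the unit
balls of $\R^{n-d}$ and $\R^n$. This ratio is at most $Cn^{d/2}\leq L^{d^2}$. For fixed
$\theta$, the condition therefore has probability at most $CL^{d^2}\epsilon^d$.

By \eqref{eq:sobolev}, the vector is an $L^{d+5}$-Lipschitz function of $\theta$. Take an
$\epsilon L^{-d-5}$-net of $\Sp$ with at most $C(L^{d+5}/\epsilon)^{d-1}$ points. If the
conclusion fails, the above condition holds at a point of the net. This has probability at most
$C\epsilon L^{d^2+(d+5)(d-1)}=CL^{-5}$.
\end{proof}

\section{Solutions in thin layers.}\label{s:layers}

In this section, we build the pieces of the eigenfunction. We fix $\lambda>0$ and $M\geq1$. We
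write $x=r\theta$ with $r=e^t$, and we view functions of $x$ as functions of $t$ with values in
$\rL^2(\Sp)$. The parameter $L$ is large, depending on $d$, $\lambda$ and $M$. The exponents
$N_0$ and $N_1$ depend only on $d$.

Consider the matrix field
\begin{equation}\label{eq:A}
A\ =\ I+s(t)\,(J_p\theta)(J_p\theta)^T\,.
\end{equation}
Since $J_px$ is divergence free and tangent to the spheres,
$\dv A\nabla=\Delta-sr^{-2}Q_p$. If $Y\in\Hc_\ell$ and $Q_pY=n^2Y$, the function
$u=r^{1-d/2}f(t)Y(\theta)$ therefore solves $-\dv A\nabla u=\lambda u$ as soon as
\begin{equation}\label{eq:ode}
f''=Uf\,,\qquad U=\nu_\ell^2+s(t)n^2-\lambda e^{2t}\,,\qquad\nu_\ell=\ell+d/2-1\,.
\end{equation}
We take $f=\exp(-\int y)$, where $y$ solves the Riccati equation $y'=y^2-U$.

Let first $s=0$ and $\ell$ be large. On the half-line $e^t\leq\ell^{1/4}$, let $y_\ell$ be the
solution that equals $\sqrt U$ at the right end. By Lemma~\ref{l:riccati}, with $L=\ell$ and
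$E=1$, it exists on the whole half-line and $|y_\ell-\sqrt U|\leq4$. Set
$z_\ell=y_\ell+d/2-1$. For $Y\in\Hc_\ell$, we call
\[
u\ =\ \exp\Bigl(-\int_{t_*}^tz_\ell\Bigr)\,Y
\]
the \emph{free wave with trace $Y$ at $t_*$}, and we extend this notion by linearity to sums of
harmonics of different degrees. It solves $(\Delta+\lambda)u=0$ and
\begin{equation}\label{eq:grad}
r\nabla u\ =\ \nabla_\Sp Y-z_\ell(t_*)\,Y\theta\qquad\text{at }t=t_*\,.
\end{equation}

Fix $b\in C_c^\infty((1/3,2/3))$ with integral $1$. Suppose that
\begin{equation}\label{eq:range}
1\leq e^{t_*}\leq L^{1/10}\,,\qquad L^{-0.55}\leq h\leq L^{-0.45}\,,\qquad|\ell-L|\leq L/10\,.
\end{equation}
A \emph{layer of type $(p,\pm)$} is the shell $t_*\leq t\leq t_*+h$, with the field
\eqref{eq:A} for
\begin{equation}\label{eq:s}
s(t)\ =\ \pm\frac{2M\log L}{Lh}\ b\Bigl(\frac{t-t_*}h\Bigr)\,.
\end{equation}
Note that $|s|\leq L^{-0.44}$ and $|s'|\leq L^{0.11}$.

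\begin{proposition}\label{p:layer}
For a layer of type $(p,\pm)$ and $\ell$ as in \eqref{eq:range}, there is an operator $F_p^\pm$
on $\Hc_\ell$, which is a positive function of $Q_p$, with
\begin{equation}\label{eq:F}
\Bigl\|\log F_p^\pm\,\pm\,\frac{M\log L}{L\nu_\ell}\,Q_p\Bigr\|\ \leq\ L^{-1/4}\,,
\end{equation}
and with the following property. For each $Y\in\Hc_\ell$, there is a smooth $\Hc_\ell$-valued
solution of $-\dv A\nabla u=\lambda u$ in the layer such that
\begin{itemize}
\item[(1)] $u(t_*)=Y$ and $\|\partial_tu(t_*)+z_\ell(t_*)Y\|\leq\exp(-L^{1/3})\|Y\|$;
\item[(2)] for $t\geq t_*+2h/3$, $u$ is the free wave with trace $e^{-(\ell+d-2)h}F_p^\pm Y$ at
$t_*+h$;
\item[(3)] $\|u(t)\|+L^{-1}\|\partial_tu(t)\|\leq3\|Y\|$ throughout the layer.
\end{itemize}
\end{proposition}
\begin{proof}
By linearity and orthogonality, we may assume $Q_pY=n^2Y$. Let $y$ solve $y'=y^2-U$ with
$y=y_\ell$ at $t_*+h$. We have $\sqrt U\geq L/2$ and $|(\sqrt U)'|\leq L^{1.12}$. By
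Lemma~\ref{l:riccati}, $|y-\sqrt U|\leq4L^{0.12}$ in the layer. Expanding the square root and
using $Ls^2\leq L^{0.12}$, we obtain
\[
y\ =\ \nu_\ell+\frac{sn^2}{2\nu_\ell}+O(L^{0.12})\,,\qquad
\int_{t_*}^{t_*+h}y\ =\ \nu_\ell h\pm\frac{M\log L}{L\nu_\ell}\,n^2+O(L^{-0.33})\,.
\]
Let $u=\exp(-\int_{t_*}^t(y+d/2-1))\,Y$ and
$F_p^\pm Y=\exp(\nu_\ell h-\int_{t_*}^{t_*+h}y)\,Y$. Then \eqref{eq:F} and (3) hold. So does
(2), because $y=y_\ell$ in the last third of the layer. In the first third, $s=0$ and
$(y-y_\ell)'=(y+y_\ell)(y-y_\ell)$, with $y+y_\ell\geq L$. Hence
$|y-y_\ell|\leq8L^{0.12}e^{-Lh/3}$ at $t_*$. Since $Lh\geq L^{0.45}$, this gives (1).
\end{proof}

We next show that a small jump of the Cauchy data can be produced by a small change of $A$,
provided that the gradient does not vanish. Set $[u]=\|u(t_*)\|+\|\partial_tu(t_*)\|$.

\begin{proposition}\label{p:glue}
There is $N_1=N_1(d)\geq1$ with the following property. Let $t_*$ be as in \eqref{eq:range}. Let
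$u_1,u_2$ solve $(\Delta+\lambda)u=0$ in the shell $t_*\leq t\leq t_*+1/L$, with values in a sum
of at most three spaces $\Hc_\ell$, $|\ell-L|\leq L/10$. Assume that
\[
[u_1]\leq L^3\,,\qquad[u_2-u_1]\leq L^{-N_1}\,,\qquad
|r\nabla u_1|\geq L^{-N_0}\ \text{ on }\{t=t_*\}\,.
\]
Then there are a smooth symmetric matrix field $B$, with compact support in the open shell, and
a smooth function $u$, equal to $u_1$ near the inner boundary and to $u_2$ near the outer one,
such that
\[
-\dv(I+B)\nabla u=\lambda u\,,\qquad|B|+|\nabla B|\leq L^{-1}\,,\qquad|u|+|\nabla u|\leq L^{d+7}\,.
\]
\end{proposition}
\begin{proof}
Here $C$ depends only on $d$, and not on $N_1$. By \eqref{eq:ode}, Gronwall's lemma and
\eqref{eq:sobolev}, the derivatives of order $k\leq4$ of any solution $v$ of the above kind are
at most $CL^{k+d}[v]$ in the shell. This holds for derivatives in $(t,\theta)$ and, as $r\geq1$,
for derivatives in $x$. In particular $\|u_1\|_{C^2}\leq L^{d+6}$. Let
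$\epsilon=L^{-N_0-d-9}$. Since $r\leq L$, we have $|\nabla u_1|\geq L^{-N_0-1}/2$ for
$t_*\leq t\leq t_*+\epsilon$.

Take a smooth $\chi$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$, and set
\[
u\ =\ u_1+\chi\bigl((t-t_*)/\epsilon\bigr)(u_2-u_1)\,.
\]
Each harmonic component of $u-u_1$ has $C^4$ norm at most $L^{C-N_1}$. The error
$(\Delta+\lambda)u$ is supported in $t_*<t<t_*+\epsilon$. Write it as $\sum_\ell f_\ell$, with
$f_\ell(t)\in\Hc_\ell$, and define the tangential vector field
\[
\Gamma\ =\ \sum_\ell\frac{r\nabla_\Sp f_\ell}{\ell(\ell+d-2)}\,.
\]
Then $\dv\Gamma=-(\Delta+\lambda)u$ and $\|\Gamma\|_{C^1}\leq L^{C-N_1}$. For large $N_1$, the
field $\xi=\nabla u$ satisfies $|\xi|\geq L^{-N_0-1}/4$ for $t_*\leq t\leq t_*+\epsilon$. We set
\[
B\ =\ \frac{\Gamma\xi^T+\xi\Gamma^T}{|\xi|^2}-\frac{(\Gamma\cdot\xi)\,\xi\xi^T}{|\xi|^4}
\]
there, and $B=0$ elsewhere. Then $B\nabla u=\Gamma$, which gives the equation. Moreover
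$|B|+|\nabla B|\leq L^{C-N_1}$, and it remains to take $N_1$ large.
\end{proof}

\section{Construction of an embedded eigenvalue.}\label{s:construction}

We now assemble the layers. We first fix the constants, all of which depend only on $d$:
\[
M=3P(N_1+3)\,,\quad D=8\sup|b'|\,,\quad c=\frac1{8P^2DM}\,,\quad
\eta_0=\frac c{30}\,,\quad\kappa_-=\frac c3\,.
\]

\begin{proof}[Proof of Theorem~\ref{th:example}]
The construction starts at a large radius $r_0$, depending on $d$, $\lambda$ and $\omega$. The
symbol $o(1)$ refers to the limit $r_0\to\infty$ and is uniform in the index $j$ below.

\smallskip
\emph{Step 1: radii and degrees.} Let $\varpi(r)=r\omega(r)$. For $j\geq0$, we define
inductively $r_j=e^{t_j}$ by
\[
L_j=e^{c\Omega(r_j)}\,,\qquad h_j=\Bigl(\frac{DM\log L_j}{L_j\varpi(r_j)}\Bigr)^{1/2}\,,\qquad
t_{j+1}=t_j+2Ph_j\,,
\]
and we set $\ell_j=\lfloor L_j\rfloor$. If the $t_j$ were bounded, the $h_j$ would be bounded
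below. Hence $t_j\to\infty$. By \eqref{eq:omega},
\begin{equation}\label{eq:sizes}
r_j+1/\omega(r_j)\leq L_j^{1/20}\,,\qquad1\leq\varpi(r_j)\leq L_j^{1/10}\,,\qquad
L_j^{-0.55}\leq h_j\leq L_j^{-0.45}\,.
\end{equation}
We call the shell $t_j\leq t\leq t_{j+1}$ the $j$-th \emph{cycle}. Since
$|\partial_t(1/\varpi)|\leq2$ and $h_j\varpi(r_j)=o(1)$, we have $\varpi=(1+o(1))\varpi(r_j)$ in
this cycle. As $\partial_t\Omega=\varpi$, it follows that $e^{c\Omega}=(1+o(1))L_j$ there, that
$h_{j+1}=(1+o(1))h_j$, and that
\[
L_{j+1}-L_j\ =\ (1+o(1))\,2Pc\,\varpi(r_j)L_jh_j\ \geq\ cL_j^{0.45}\,.
\]
So the $\ell_j$ are strictly increasing. By the choice of $c$,
$2Ph_j(L_{j+1}-L_j)=(\frac12+o(1))\log L_j$. Therefore
\begin{equation}\label{eq:degrees}
|\ell_{j\pm1}-L_j|\leq L_j/10\qquad\text{and}\qquad
\exp\bigl(2Ph_j|\ell_{j\pm1}-\ell_j|\bigr)\leq L_j\,.
\end{equation}
When $j=0$, all terms with index $j-1$ are omitted.

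\smallskip
\emph{Step 2: changing a harmonic within one cycle.} Fix $j$ and write $L=L_j$, $h=h_j$ and
$t_{j,i}=t_j+ih$. We divide the cycle into $2P$ layers, starting at
$t_{j,0},\dots,t_{j,2P-1}$, of successive types $(1,+),(1,-),\dots,(P,+),(P,-)$. Let
$\ell\in\{\ell_{j-1},\ell_j,\ell_{j+1}\}$. Then \eqref{eq:range} holds for each layer. By
\eqref{eq:F}, the corresponding operators on $\Hc_\ell$ satisfy
\begin{equation}\label{eq:ops}
R_p:=F_p^-F_p^+=1+o(1)\,,\qquad\|F_p^+\|\leq1+o(1)\,,\qquad
\|F_p^+\Pi_p\|\leq L^{-M/(3P)}=L^{-N_1-3}\,.
\end{equation}
Given $Y_0,w\in\Hc_\ell$, define $Y_1,\dots,Y_{2P}$ by
\begin{equation}\label{eq:rec}
Y_{2p-1}=F_p^+Y_{2p-2}\,,\qquad Y_{2p}=F_p^-\bigl(Y_{2p-1}+F_p^+\Pi_pw\bigr)\,.
\end{equation}
Thus $Y_{2p}=R_p(Y_{2p-2}+\Pi_pw)$ and
\[
Y_{2P}\ =\ R_P\cdots R_1Y_0+\sum_{p=1}^PR_P\cdots R_p\,\Pi_pw\,.
\]
The operator acting on $w$ is $\sum_p\Pi_p+o(1)$. By Lemma~\ref{l:cover}, it has an inverse of
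norm at most $3$. So we may prescribe both $Y_0$ and $Y_{2P}$. This determines $w$ linearly, and
\begin{equation}\label{eq:bounded}
\|w\|+\max_i\|Y_i\|\ \leq\ C(d)\bigl(\|Y_0\|+\|Y_{2P}\|\bigr)\,.
\end{equation}

\smallskip
\emph{Step 3: the three harmonics of a cycle.} Let $G_j$, $j\geq0$, be independent, with $G_j$
uniformly distributed in the unit ball of $\Hc_{\ell_j}$. In the $j$-th cycle we use three
solutions $(Y_i^\ell,w^\ell)$ of \eqref{eq:rec}.
\begin{itemize}
\item For $\ell=\ell_j$, we take $Y_0^\ell=G_j$ and $w^\ell=0$. We set
$\tilde G_j=Y^\ell_{2P}$, so that $\|\tilde G_j\|\leq2$.
\item For $\ell=\ell_{j-1}$, we prescribe $Y_0^\ell=\tilde G_{j-1}$ and $Y^\ell_{2P}=0$.
\item For $\ell=\ell_{j+1}$, we prescribe $Y_0^\ell=0$ and
$Y^\ell_{2P}=e^{2Ph(\ell_{j+1}-\ell_j)}G_{j+1}$.
\end{itemize}
Define amplitudes by $\alpha_{0,0}=1$, $\alpha_{j,i}=\alpha_{j,0}\,e^{-(\ell_j+d-2)ih}$ and
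$\alpha_{j+1,0}=\alpha_{j,2P}$. For $0\leq i\leq2P$, let $v_{j,i}$ be the free wave with trace
\[
\sum_\ell e^{-(\ell-\ell_j)ih}\,Y_i^\ell\qquad\text{at }t_{j,i}\,.
\]
Both $v_{j,2P}$ and $v_{j+1,0}$ have trace $\tilde G_j+G_{j+1}$ at $t_{j+1}$, so they coincide.
By \eqref{eq:degrees} and \eqref{eq:bounded},
\begin{equation}\label{eq:cargo}
e^{-(\ell-\ell_j)ih}\bigl(\|Y_i^\ell\|+\|w^\ell\|\bigr)\ \leq\ CL\,.
\end{equation}

We claim that the $G_j$ can be chosen so that
\begin{equation}\label{eq:nondeg}
|r\nabla v_{j,i}|\geq L_j^{-N_0}\quad\text{on }\{t=t_{j,i}\}\,,\qquad
\text{for all }j\geq0\text{ and }0\leq i<2P\,.
\end{equation}
The component of degree $\ell_j$ of the trace is $\Phi G_j$, where $\Phi$ is the identity,
$R_p\cdots R_1$ or $F_p^+R_{p-1}\cdots R_1$. This operator is deterministic. It satisfies the
hypotheses of Lemma~\ref{l:random}, by \eqref{eq:F}, \eqref{eq:ops} and the inequality
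$M\log L\leq L/8$. The other two components depend only on $G_{j-1}$ and $G_{j+1}$. By
\eqref{eq:sobolev} and \eqref{eq:cargo}, their contribution $\Xi$ to \eqref{eq:grad} has $C^1$
norm at most $CL^{d+3}$. We apply Lemma~\ref{l:random} conditionally on $G_{j\pm1}$. The
probability that \eqref{eq:nondeg} fails is at most $2P\sum_jL_j^{-3}$. This is less than $1$,
because the $\ell_j$ are distinct large integers. We fix a sequence $(G_j)$ satisfying
\eqref{eq:nondeg}. In particular, $G_0\neq0$.

\smallskip
\emph{Step 4: the solution for $r\geq r_0$.} Consider the layer starting at $t_{j,i}$. Let
$u_1=v_{j,i}$. Let $u_2$ be the sum of the solutions given by Proposition~\ref{p:layer} for the
three harmonics
\[
e^{-(\ell-\ell_j)ih}\,Y_i^\ell\quad\text{if $i$ is even}\,,\qquad
e^{-(\ell-\ell_j)ih}\bigl(Y_i^\ell+F_p^+\Pi_pw^\ell\bigr)\quad\text{if }i=2p-1\,.
\]
By \eqref{eq:cargo}, \eqref{eq:ops} and Proposition~\ref{p:layer}~(1),
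\[
[u_1]\leq CL^2\leq L^3\,,\qquad
[u_2-u_1]\ \leq\ CL^{-N_1-1}+CL\exp(-L^{1/3})\ \leq\ L^{-N_1}\,.
\]
The shell $t_{j,i}\leq t\leq t_{j,i}+1/L$ lies in the first third of the layer, where $s=0$. In
view of \eqref{eq:nondeg}, Proposition~\ref{p:glue} applies. In this shell, we take $A=I+B$, and
we let $u$ be $\alpha_{j,i}$ times the function it provides. In the rest of the layer, we take
$A$ as in \eqref{eq:A} and $u=\alpha_{j,i}u_2$.

Near the inner boundary of the layer, $u=\alpha_{j,i}v_{j,i}$. Near the outer one,
$u=\alpha_{j,i+1}v_{j,i+1}$, by Proposition~\ref{p:layer}~(2) and \eqref{eq:rec}. Near both,
$A=I$. The pieces therefore form a smooth field $A$ and a smooth solution of
$-\dv A\nabla u=\lambda u$ in $\{r\geq r_0\}$.

\smallskip
\emph{Step 5: the solution for $r\leq r_0$.} Let $\chi:[0,r_0]\to[0,1]$ be smooth, equal to $0$
on $[0,r_0/2]$ and to $1$ near $r_0$. For $0<\tau\leq1$, set $a_\tau=\tau+(1-\tau)\chi(r)$.
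Consider the quadratic form
\[
\int_{B_{r_0}}a_\tau|\nabla v|^2\,+\,\frac{z_{\ell_0}(t_0)}{r_0}\int_{\partial B_{r_0}}v^2
\]
on $\rH^1(B_{r_0})$. Since $a_\tau$ is radial, the space of functions $f(r)G_0(\theta)$ reduces
the associated operator. Its lowest eigenvalue in this space is continuous in $\tau$. It tends to
$0$ as $\tau\to0$, as a test function supported in $B_{r_0/2}$ shows. For $\tau=1$, it is at
least $\ell_0^2/r_0^2>\lambda$. So it equals $\lambda$ for some $\tau$.

The corresponding eigenfunction $f(r)G_0(\theta)$ is smooth and satisfies
$r_0f'(r_0)=-z_{\ell_0}(t_0)f(r_0)$. By uniqueness for the radial equation, $f(r_0)\neq0$, and we
normalise $f(r_0)=1$. For the same reason, the eigenfunction coincides with $v_{0,0}$ near
$r=r_0$. We use it to extend $u$, and we set $A=a_\tau I$ in $B_{r_0}$.

\smallskip
\emph{Step 6: estimates.} In the $j$-th cycle, $|A-I|\leq L_j^{-0.44}\leq e^{-\kappa_-\Omega(r)}$.
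In particular, $A$ satisfies Assumption~\ref{a:coeff} and $A\leq2I$. By \eqref{eq:s} and the
definitions of $h_j$ and $D$, $|s'|\leq\varpi(r_j)/4$. Using \eqref{eq:sizes}, we get
\[
|\nabla A|\ \leq\ r^{-1}\bigl(|s'|+2|s|\bigr)+L_j^{-1}\ \leq\ \bigl(\tfrac14+o(1)\bigr)\,\omega(r)\,.
\]
For $j\geq1$, $\alpha_{j,0}\leq\exp(-\ell_{j-1}h_{j-1})\leq\exp(-L_j^{0.4})$. By
Proposition~\ref{p:layer}~(3), Proposition~\ref{p:glue} and \eqref{eq:sobolev}, we have in the
$j$-th cycle
\[
|u|+|\nabla u|\ \leq\ L_j^{d+7}\exp(-L_j^{0.4})\ \leq\ \exp\bigl(-e^{\kappa_-\Omega(r)}\bigr)\,.
\]
By \eqref{eq:omega}, $e^{\kappa_-\Omega(r)}\geq r$ near infinity. Thus $u\in\rH^1(\R^d)$.
\end{proof}

\section{Riemannian metrics.}\label{s:metric}

This section contains the proof of Theorem~\ref{th:metric}. The map
$g\mapsto A_g=(\det g)^{1/2}g^{-1}$ is a diffeomorphism of the set of positive definite matrices,
with inverse $A\mapsto(\det A)^{1/(d-2)}A^{-1}$. Let $C_3\geq1$ bound the differentials of both
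maps near $I$. The equation $-\Delta_gv=\lambda v$ reads
\begin{equation}\label{eq:LB}
-\dv A_g\nabla v\ =\ \lambda(\det A_g)^{1/(d-2)}v\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:metric}]
For (1), take $\kappa_+'=C_3\kappa_++1$. Given $\lambda>0$, apply Theorem~\ref{th:absence} to
$A_g$, to $V=\lambda(1-(\det g)^{1/2})$ and to the function $C_3\omega$. Note that $|x|V\to0$ by
\eqref{eq:omega}.

For (2), we produce the density in \eqref{eq:LB} by a conformal change. Let
$\kappa\in(0,\kappa_-]$ be a small constant, depending only on $d$ and fixed below. Set
$\tilde\omega=\omega/(2C_3)$ and $\tilde\Omega=\Omega/(2C_3)$. Choose $\eta_1$ so that
$\tilde\omega$ is $\min(\eta_0,\kappa/2)$-admissible. Let $A$ and $u$ be given by
Theorem~\ref{th:example} for $\tilde\omega$ and $\lambda$. With $\rho=(\det A)^{1/(d-2)}\leq8$
and $n=4/(d-2)$, we look for a positive solution of
\begin{equation}\label{eq:phi}
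-\dv A\nabla\phi\ =\ \lambda\phi\,(1-\rho\phi^n)\,.
\end{equation}
The constants $\phi_-=8^{-1/n}$ and $\phi_+=(\inf\rho)^{-1/n}\geq1$ are a subsolution and a
supersolution. By monotone iteration, there is a smooth solution $\phi_R\in[\phi_-,\phi_+]$ in
$B_R$ with boundary value $1$. It satisfies
\begin{equation}\label{eq:linear}
(-\dv A\nabla+\lambda q_R)(\phi_R-1)=\lambda(1-\rho)\phi_R^{n+1}\,,\qquad
q_R=\phi_R\,\frac{\phi_R^n-1}{\phi_R-1}\,.
\end{equation}
Since $\phi_R\geq\phi_-$, we have $q_R\geq q_0$ for some $q_0=q_0(d)>0$.

Let $\beta(x)=e^{-\kappa\tilde\Omega(|x|)}$. Near infinity, $|\nabla A|\leq\tilde\omega$,
$|\tilde\omega'|\leq\tilde\omega^2$, $1/r\leq\tilde\omega$ and $\tilde\omega^2\leq\lambda$. Hence
$|\dv A\nabla\beta|\leq C(d)\kappa\lambda\beta$ for $r\geq R_1$, say. We fix $\kappa$ so that
$C(d)\kappa\leq q_0/2$. The right hand side of \eqref{eq:linear} is $O(\beta)$, uniformly in $R$.
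The maximum principle in $R_1<r<R$ then gives $|\phi_R-1|\leq C\beta$, with $C$ independent of
$R$. By interior estimates \cite{gt}, a sequence of the $\phi_R$ converges to a smooth solution
$\phi\in[\phi_-,\phi_+]$ of \eqref{eq:phi} on $\R^d$. As $\tilde\omega$ is bounded, $A$ is
globally Lipschitz and $\beta$ varies by a bounded factor on unit balls. So the interior gradient
estimate gives $|\phi-1|+|\nabla\phi|\leq C\beta$ near infinity. By \eqref{eq:omega},
$\beta=o(\tilde\omega)$.

Define $g$ by $A_g=\phi^2A$, and let $v=u/\phi\in\rH^1(\R^d)$. Then
\[
-\dv A_g\nabla v\ =\ u\,\dv A\nabla\phi-\phi\,\dv A\nabla u\ =\ \lambda\rho\,\phi^{n+2}v\,.
\]
This is \eqref{eq:LB}, since $n+2=2d/(d-2)$. Near infinity, $|\nabla A_g|\leq2\tilde\omega$, so
that $|\nabla g|\leq\omega$. Finally $|g-I|=O(\beta)$, and we may take $\kappa_-'=\kappa/(4C_3)$.
\end{proof}

\appendix

\section{The three balls inequality.}\label{app:balls}

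We deduce Lemma~\ref{l:balls} from the Carleman estimate of Escauriaza and Vessella \cite{ev}.
A version with explicit constants is proved in \cite{nrt}. The following weak form is enough.

\begin{theorem}\cite{ev,nrt}.
There is $C_1=C_1(d)\geq2$ with the following property. If $A$ is real and symmetric,
$\frac12I\leq A\leq2I$ and $|\nabla A|\leq1$ on $B_1$, there is a function $w$, with
$|x|/C_1\leq w(x)\leq C_1|x|$, such that
\[
\tau^{3/2}\|w^{-\tau}v\|\ \leq\ C_1\|w^{-\tau}\dv A\nabla v\|
\]
for all $\tau\geq C_1$ and all $v\in\rH^2$ with compact support in $B_1\setminus\{0\}$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{l:balls}]
Let $\delta=1/(16C_1^2)$. Take a cut-off $\chi$ supported in $\delta/4<|x|<3/4$ and equal to $1$
for $\delta/2\leq|x|\leq1/2$. By elliptic regularity, $\chi u\in\rH^2$. We apply the Carleman
estimate to $\chi u$ with $\tau\geq2C_1N$, so that the term $\chi\dv A\nabla u$ is absorbed.
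Caccioppoli's inequality bounds the terms that contain derivatives of $\chi$, and gives
\[
\|w^{-\tau}\chi u\|\ \leq\ CN\bigl((4C_1/\delta)^\tau\|u\|_{B_\delta}+(2C_1)^\tau\bigr)\,.
\]
Since $w\leq2C_1\delta$ on $B_{2\delta}$, it follows that
\[
\|u\|_{B_{2\delta}}\ \leq\ CN\bigl((8C_1^2)^\tau\|u\|_{B_\delta}+4^{-\tau}\bigr)\,.
\]
We may assume that the left hand side is not zero. Take
$\tau=C'(N-\log\|u\|_{B_{2\delta}})$, with $C'=C'(d)$ so large that $\tau\geq2C_1N$ and
$CN4^{-\tau}\leq\frac12\|u\|_{B_{2\delta}}$. Taking logarithms gives the result.
\end{proof}

\section{A Riccati equation.}\label{app:riccati}

The following elementary estimate was used in Section~\ref{s:layers}.

\begin{lemma}\label{l:riccati}
Let $0<E\leq L/8$. Let $U$ be a positive $C^1$ function on an interval that contains its right
end $t_1$, with $\sqrt U\geq L/2$ and $|(\sqrt U)'|\leq EL$. If $y'=y^2-U$ and
$|y-\sqrt U|\leq4E$ at $t_1$, then $y$ exists and satisfies this bound on the whole interval.
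\end{lemma}
\begin{proof}
The function $z=y-\sqrt U$ solves $z'=z(2\sqrt U+z)-(\sqrt U)'$. If $z=4E$, then $z'\geq3EL$. If
$z=-4E$, then $z'\leq-EL$. Hence $z$ cannot leave $[-4E,4E]$ as $t$ decreases.
\end{proof}

\end{document}
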